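\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zint}{\mathbb{Z}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\dpi}{\,\pi(\mathrm{d}t)}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{Large Deviations for a Random Elliptic ODE:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bal, Ghanem and Langmore proved a pointwise large deviation principle (LDP)
for a one-dimensional elliptic equation with a rapidly oscillating random
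coefficient, treating independent and convolved media separately. We give one
short proof for both media that quotes no large deviation theorem. Their
steepness hypothesis and their restriction to integer $1/\eps$ turn out to be
unnecessary.
\end{abstract}

\noindent\textbf{Keywords:} Large deviations, random coefficients,
homogenization, oscillatory integrals, moving averages

\tableofcontents

\section{Introduction}
When the coefficient of an elliptic equation oscillates randomly on a small
scale $\eps$, the solution is unlikely to be far from its homogenized limit. A
large deviation principle measures how unlikely. Our subject is the boundary
value problem
\begin{align}
  -(A_\eps u_\eps')' = f \quad\text{on } (0,1),\qquad u_\eps(0)=u_\eps(1)=0,
  \label{eq:ode}
\end{align}
with deterministic $f\in L^2$, for the two media of Bal, Ghanem and Langmore
\cite{BGL}:
\begin{enumerate}
\item[(i)] \emph{Parameterized media.}
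  $A_\eps(s)=a(s)+\nu_b\theta_{\floor{s/\eps}}$, where $a$ is continuous, the
  $\theta_k$ are i.i.d., $|\theta_k|\le1$, and
  $0<\nu_1\le a(s)+\nu_b\theta_k\le\nu_2$.
\item[(ii)] \emph{Convolved media.}
  $1/A_\eps(s)=\gamma_{\floor{s/\eps}}$ with
  $\gamma_n=\sum_{k\in\Zint}h_{n-k}\beta_k$, where the $\beta_k\ge0$ are
  i.i.d., $h_j\ge0$, $\|h\|_1=\sum_jh_j<\infty$, and $0<\gamma_0<\infty$
  almost surely.
\end{enumerate}
In \cite{BGL} the function $a$ and the law of $\beta_k$ depend on a
coarse-scale random vector $\xi$, and the results are conditional on $\xi$. We
fix $\xi$ throughout and write $P$, $\E$ for conditional probability and
expectation.

The main result of \cite{BGL}, theorems 4.4 and 4.5 there, is an LDP for
$u_\eps(x)$ at a fixed point $x$ and for the four oscillatory integrals that
determine it. The proof, which is the only one we know of, first computes a
limiting Cram\'er functional $\Lambda$. This is done by a sandwich argument in
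case (i). In case (ii) it is done with Lebesgue points and the construction of
an integrable minorant on the whole line. The LDP is then drawn from the
G\"artner-Ellis theorem, whose lower bound rests on the convex analysis of
essentially smooth functions. For this reason $\Lambda$ is assumed to be steep
in case (ii), and a further proposition is devoted to checking steepness.

Related results are known for sums. For unweighted sums of moving averages see
\cite{BD,JRW}, and for their sample paths see \cite{GS}. The upper and lower
rates found there agree when the moment generating function is finite
everywhere. For weighted sums of i.i.d.\ vectors, steepness was removed by
Najim \cite{Najim}; see also \cite{Vysotsky}.

Our contribution is a direct proof that covers both media at once. It consists
of three short lemmas. The first bounds the moment generating function by
Jensen's inequality. The second truncates the medium, tilts it, and applies
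Chebyshev's inequality. The third finds the right tilt by maximizing a smooth
function over a ball. The saving comes from reversing the order of the
original argument. We bound probabilities from below first, using truncated
variables for which bounded convergence suffices, and the limit of the
Cram\'er functional is then a corollary. The behavior of $\Lambda$ at the edge
of its domain never enters. As a by-product, steepness and the restriction
$\eps^{-1}\in\mathbb{N}$ made in \cite{BGL} for case (ii) both disappear.

The individual devices have precedents. Regrouping the integral into
independent terms and bounding it above by Jensen's inequality are ideas from
the proof of \cite[lemma 4.1]{BGL}. Tilting, truncation and the covering
argument are standard in proofs of Cram\'er's theorem
\cite[section 2.2]{DZ}. Ghosh and Samorodnitsky \cite{GS} truncate the
innovations of a moving average and split off remote ones by independence,
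after which they appeal to the G\"artner-Ellis theorem and to a convergence
theorem for Legendre transforms. The quadratic penalty in our third lemma is
Moreau's regularization \cite{Moreau}, a deterministic counterpart of the
small Gaussian perturbation in the proof of \cite[theorem 2.2.30]{DZ}.

Section \ref{sec:rep} puts the two media into a common form. Section
\ref{sec:ld} states and proves the theorem. Section \ref{sec:comparison},
which is not needed for the proof, compares the statement with that of
\cite{BGL} and records two extensions.

\section{Representation of the solution $u_\eps$}
\label{sec:rep}
Fix $x\in(0,1)$ and put $F(s):=\int_0^sf$. By \eqref{eq:ode},
$A_\eps u_\eps'+F$ is constant, and the boundary conditions give
$u_\eps(x)=g(Z_\eps)$, where
\begin{align*}
  Z_\eps:=\int_0^1\frac{\bfH(s)}{A_\eps(s)}\ds,\qquad
  \bfH:=(F\one_{(0,x)},\,F,\,\one_{(0,x)},\,1),\qquad
  g(z):=-z_1+\frac{z_2z_3}{z_4}.
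\end{align*}
The vector $Z_\eps$ lies in the closed cone
\begin{align*}
  K:=\{z\in\R^4:\ |z_1|\le\|F\|_\infty z_3,\ \ |z_2|\le\|F\|_\infty z_4,\ \
  0\le z_3\le z_4\}.
\end{align*}
On $K\setminus\{0\}$ we have $z_4>0$ and $|g(z)|\le2\|F\|_\infty z_3$. Setting
$g(0):=0$ therefore makes $g$ continuous on $K$.

To treat the two media together, define for $s\in[0,1]$
\begin{align*}
  \text{in case (i):}&\quad
  \Phi(s,\theta):=\frac{\bfH(s)}{a(s)+\nu_b\theta},
  && h_j:=\one_{\{j=0\}};\\
  \text{in case (ii):}&\quad
  \Phi(s,\theta):=\|h\|_1\,\theta\,\bfH(s),
  && \theta_k:=\beta_k,
\end{align*}
and put $\Phi(s,\theta):=0$ for $s\notin[0,1]$. Here $\theta$ ranges over the
possible values of $\theta_0$. For each $M$, the function $\Phi$ is bounded on
$\{|\theta|\le M\}$. It is continuous in $s$ except at $0$, $x$ and $1$.

In both cases
$\bfH(s)/A_\eps(s)=\|h\|_1^{-1}\sum_kh_{\floor{s/\eps}-k}\Phi(s,\theta_k)$.
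Let $\pi$ be the probability measure on $\R$ with density
$h_{\floor{t}}/\|h\|_1$. Integrating, and substituting $s=\eps(k+t)$ in the
$k$th term, we get
\begin{align}
  Z_\eps=\eps\sum_{k\in\Zint}\phi_k(\theta_k),\qquad
  \phi_k(\theta):=\int_\R\Phi(\eps(k+t),\theta)\dpi.
  \label{eq:Z}
\end{align}
The sum and integral converge absolutely, since $\int_0^11/A_\eps<\infty$
almost surely. The same substitution shows that for any integrable $\varphi$,
\begin{align}
  \int_\R\varphi(s)\ds=\eps\sum_{k\in\Zint}\int_\R\varphi(\eps(k+t))\dpi.
  \label{eq:average}
\end{align}

\section{Large Deviations}
\label{sec:ld}
\subsection{Basic definitions and the main theorem}
\begin{definition}
  Random vectors $Y_\eps\in\R^n$ satisfy an \emph{LDP with good rate function}
  $I:\R^n\to[0,\infty]$ if the sets $\{I\le\alpha\}$, $\alpha<\infty$, are
  compact and
  \begin{align*}
    \liminf_{\eps\to0}\eps\log P[Y_\eps\in U]\ge-\inf_UI,\qquad
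    \limsup_{\eps\to0}\eps\log P[Y_\eps\in C]\le-\inf_CI
  \end{align*}
  for all open $U$ and closed $C$.
\end{definition}

For $\lambda,z\in\R^4$ set
$L(s,\lambda):=\log\E\,e^{\lambda\cdot\Phi(s,\theta_0)}$ and
\begin{align*}
  \Lambda(\lambda):=\int_0^1L(s,\lambda)\ds,\qquad
  \Lambda^*(z):=\sup_{\lambda\in\R^4}\,[\lambda\cdot z-\Lambda(\lambda)],\qquad
  \calD_\Lambda:=\{\Lambda<\infty\}.
\end{align*}
This is the functional $\Lambda$ of \cite{BGL} in both cases. In case (ii),
$L(s,\lambda)=\Lambda_\beta(\|h\|_1\lambda\cdot\bfH(s))$ with
$\Lambda_\beta(\tau):=\log\E\,e^{\tau\beta_0}$.

\begin{theorem}
  \label{thm:main}
  Let $A_\eps$ be of type (i) or (ii).
  \begin{enumerate}
  \item[(a)] The function $\Lambda:\R^4\to(-\infty,\infty]$ is convex, and is
    $C^\infty$ on the interior of $\calD_\Lambda$. For every $\lambda\in\R^4$,
    \begin{align}
      \lim_{\eps\to0}\eps\log\E\,e^{\lambda\cdot Z_\eps/\eps}=\Lambda(\lambda).
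      \label{eq:limit}
    \end{align}
  \end{enumerate}
  In case (ii) suppose now that $\Lambda_\beta(\tau)<\infty$ for some
  $\tau>0$. Then, in both cases:
  \begin{enumerate}
  \item[(b)] $Z_\eps$ satisfies an LDP with the good convex rate function
    $\Lambda^*$.
  \item[(c)] $u_\eps(x)$ satisfies an LDP with the good rate function
    \begin{align*}
      I(\ell):=\inf\{\Lambda^*(z):\ z\in K,\ g(z)=\ell\}.
    \end{align*}
  \end{enumerate}
\end{theorem}

The exponential moment is implicit in \cite{BGL} and is necessary for (b); see
remark \ref{rem:moment}.

The proof works with a truncation of $\Lambda$. For $M$ so large that
$P[|\theta_0|\le M]>0$, write $\E_MY:=\E[Y\one_{|\theta_0|\le M}]$ and
\begin{align*}
  \Lambda_M(\lambda):=\int_0^1\log\E_M\,e^{\lambda\cdot\Phi(s,\theta_0)}\ds.
\end{align*}
Only bounded values of $\Phi$ occur here. The integrand is therefore bounded
in $s$, and $\Lambda_M$ is smooth on $\R^4$, with derivatives taken under the
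integral. It is convex by H\"older's inequality. Moreover $\Lambda_M(0)\le0$,
and by monotone convergence $\Lambda_M\uparrow\Lambda$ pointwise as
$M\to\infty$.

\subsection{Three lemmas}
\begin{lemma}[Upper bound]
  \label{lem:upper}
  For all $\eps>0$ and $\lambda\in\R^4$ we have
  $\E\,e^{\lambda\cdot Z_\eps/\eps}\le e^{\Lambda(\lambda)/\eps}$.
\end{lemma}
\begin{proof}
  We may assume $\Lambda(\lambda)<\infty$. Then $L(\cdot,\lambda)$ is
  integrable, since it is bounded below and vanishes outside $[0,1]$. By
  \eqref{eq:Z} and \eqref{eq:average},
  $(\lambda\cdot Z_\eps-\Lambda(\lambda))/\eps=\int X(t)\dpi$, where
  \begin{align*}
    X(t):=\sum_k\big[\lambda\cdot\Phi(\eps(k+t),\theta_k)
      -L(\eps(k+t),\lambda)\big].
  \end{align*}
  For almost every $t$ this is a finite sum of independent terms whose
  exponentials have mean one. By Jensen's inequality,
  $\E\exp\int X(t)\dpi\le\int\E\,e^{X(t)}\dpi=1$.
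\end{proof}

\begin{lemma}[Cost of a tilt]
  \label{lem:tilt}
  Fix $M$ and $\lambda$, and let $U$ be an open set containing
  $y:=\nabla\Lambda_M(\lambda)$. Then
  \begin{align*}
    \liminf_{\eps\to0}\eps\log P[Z_\eps\in U]
    \ge\Lambda_M(\lambda)-\lambda\cdot y.
  \end{align*}
\end{lemma}
\begin{proof}
  Let $N:=\lceil1/\eps\rceil$. Split \eqref{eq:Z} as $Z_\eps=S+T$, where $S$
  collects the terms with $0\le k<N$. Since $S$ and $T$ are independent, for
  all small $\delta>0$
  \begin{align}
    P[Z_\eps\in U]\ge P[|S-y|<\delta]\;P[|T|<\delta].
    \label{eq:split}
  \end{align}

  For the first factor, let $Q$ be the probability measure whose density with
  respect to $P$ is $e^{(\lambda\cdot S-c_\eps)/\eps}$ when
  $|\theta_0|,\dots,|\theta_{N-1}|\le M$ and zero otherwise, $c_\eps$ being
  the normalizing constant. The density is a product, so these variables are
  independent under $Q$. With $\phi_k=\phi_k(\theta_0)$,
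  \begin{align*}
    c_\eps=\eps\sum_{k=0}^{N-1}\log\E_M\,e^{\lambda\cdot\phi_k},\qquad
    \E_QS=\eps\sum_{k=0}^{N-1}
      \frac{\E_M[\phi_k\,e^{\lambda\cdot\phi_k}]}{\E_M\,e^{\lambda\cdot\phi_k}}.
  \end{align*}
  View these sums as integrals over $s\in[0,\eps N)$, with
  $k=\floor{s/\eps}$. For $s\in(0,1)\setminus\{x\}$, bounded convergence in
  \eqref{eq:Z} gives $\phi_{\floor{s/\eps}}(\theta)\to\Phi(s,\theta)$. By
  bounded convergence again, $c_\eps\to\Lambda_M(\lambda)$ and $\E_QS\to y$.
  Under $Q$ the $N$ terms of $S$ are independent and $O(\eps)$, so
  $Q[|S-y|<\delta]\to1$ by Chebyshev's inequality. On this event the density
  of $Q$ is at most $e^{(\lambda\cdot y+|\lambda|\delta-c_\eps)/\eps}$. Hence
  \begin{align}
    \liminf_{\eps\to0}\eps\log P[|S-y|<\delta]
    \ge\Lambda_M(\lambda)-\lambda\cdot y-|\lambda|\delta.
    \label{eq:S}
  \end{align}

  For the second factor, $T=0$ in case (i). In case (ii),
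  \begin{align*}
    |T|\le\eps\|\bfH\|_\infty W,\qquad
    W:=\sum_{k\notin[0,N)}\beta_k\sum_{n=0}^{N-1}h_{n-k}.
  \end{align*}
  The function $\psi(\tau):=-\log\E\,e^{-\tau\beta_0}$ is concave on
  $[0,\infty)$ with $\psi(0)=0$, so it is subadditive. Also $\psi\ge0$ and
  $\sum_j\psi(h_j)=-\log\E\,e^{-\gamma_0}<\infty$. Each index $j=n-k$ occurs
  $\min(|j|,N)$ times in $W$, so
  \begin{align*}
    -\log\E\,e^{-W}
    =\sum_{k\notin[0,N)}\psi\Big(\sum_{n=0}^{N-1}h_{n-k}\Big)
    \le\sum_j\min(|j|,N)\,\psi(h_j)=o(N)
  \end{align*}
  by dominated convergence. For any $\eta>0$ it follows that
  $P[\eps W<\eta]\ge\E\,e^{-W}-e^{-\eta/\eps}=e^{-o(1/\eps)}$. Thus
  $\eps\log P[|T|<\delta]\to0$. Insert this and \eqref{eq:S} into
  \eqref{eq:split}, and let $\delta\to0$.
\end{proof}

\begin{lemma}[Choice of the tilt]
  \label{lem:choice}
  Let $U$ be open, $z\in U$ and $\Lambda^*(z)<\alpha<\infty$. There are $M$
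  and $\lambda$ such that $y:=\nabla\Lambda_M(\lambda)$ lies in $U$ and
  $\lambda\cdot y-\Lambda_M(\lambda)<\alpha$.
\end{lemma}
\begin{proof}
  We have $\alpha>0$, because $\Lambda^*\ge-\Lambda(0)=0$. Take $r$ so large
  that $U$ contains the ball of radius $2\alpha/r$ about $z$. The open sets
  $\{\lambda:\lambda\cdot z-\Lambda_M(\lambda)<\alpha\}$ increase to $\R^4$ as
  $M\to\infty$, so one of them contains the compact ball $|\lambda|\le r$. For
  this $M$, the function
  \begin{align*}
    \lambda\mapsto\lambda\cdot z-\Lambda_M(\lambda)-\alpha|\lambda|^2/r^2
  \end{align*}
  is negative on $|\lambda|=r$ and non-negative at $0$. It therefore attains
  its maximum over the ball at an interior point $\lambda$. There its gradient
  vanishes, that is, $y=z-2\alpha\lambda/r^2$. Hence $y\in U$ and
  $\lambda\cdot y-\Lambda_M(\lambda)\le\lambda\cdot z-\Lambda_M(\lambda)<\alpha$.
\end{proof}

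\subsection{Proof of theorem \ref{thm:main}}
Let $e_1,\dots,e_4$ be the standard basis of $\R^4$.

\begin{proof}[Proof of (a)]
  Fix $\lambda$, $M$ and $\delta>0$, and put $y:=\nabla\Lambda_M(\lambda)$ and
  $U:=\{z:\lambda\cdot z>\lambda\cdot y-\delta\}$. Then
  $\E\,e^{\lambda\cdot Z_\eps/\eps}\ge
  e^{(\lambda\cdot y-\delta)/\eps}P[Z_\eps\in U]$. By lemma \ref{lem:tilt},
  the lower limit in \eqref{eq:limit} is at least $\Lambda_M(\lambda)-\delta$,
  and hence at least $\Lambda(\lambda)$. With lemma \ref{lem:upper} this
  proves \eqref{eq:limit}.

  As the supremum of the $\Lambda_M$, the function $\Lambda$ is convex. In
  case (i) it equals $\Lambda_1$, which is smooth on $\R^4$. In case (ii),
  $\Lambda_\beta$ is smooth on $(-\infty,b)$, where
  $b:=\sup\{\tau:\Lambda_\beta(\tau)<\infty\}$. If $\lambda$ is interior to
  $\calD_\Lambda$, then $\Lambda(\lambda+\eta e_4)<\infty$ for some $\eta>0$,
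  so $\|h\|_1(\lambda\cdot\bfH+\eta)\le b$ almost everywhere. Near $\lambda$
  the argument of $\Lambda_\beta$ thus stays in a compact subset of
  $(-\infty,b)$, and we may differentiate under the integral any number of
  times.
\end{proof}

\begin{proof}[Proof of (b)]
  Lemmas \ref{lem:tilt} and \ref{lem:choice} show that
  $\liminf\eps\log P[Z_\eps\in U]\ge-\alpha$ whenever $U$ is open and
  $\alpha>\inf_U\Lambda^*$. This is the lower bound.

  For the upper bound fix $\alpha\in\R$. The set $\{\Lambda^*>\alpha\}$ is the
  union of the open sets
  $U_\lambda:=\{z:\lambda\cdot z-\Lambda(\lambda)>\alpha\}$,
  $\lambda\in\calD_\Lambda$. By lemma \ref{lem:upper} and Markov's inequality,
  $P[Z_\eps\in U_\lambda]\le e^{-\alpha/\eps}$. Our hypothesis makes $\Lambda$
  finite near $0$, so for small $\tau>0$ the eight sets $U_{\pm\tau e_i}$
  cover everything outside a compact box. Therefore $\{\Lambda^*\le\alpha\}$
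  is compact, and a closed set $C$ with $\inf_C\Lambda^*>\alpha$ is covered by
  finitely many $U_\lambda$. This gives
  $\limsup\eps\log P[Z_\eps\in C]\le-\alpha$, as required. Finally,
  $\Lambda^*$ is convex, being a supremum of affine functions.
\end{proof}

\begin{proof}[Proof of (c)]
  This is the usual contraction argument. Since $P[Z_\eps\in K^c]=0$, the
  lower bound in (b) forces $\Lambda^*=\infty$ on $K^c$. For closed
  $C\subset\R$, apply (b) to the closed set $\{z\in K:g(z)\in C\}$. For open
  $U\subset\R$, apply it to the open set $K^c\cup\{z\in K:g(z)\in U\}$. These
  are the two bounds for $u_\eps(x)$. The infimum defining $I$ is attained
  when finite, so $\{I\le\alpha\}=g(\{\Lambda^*\le\alpha\})$ is compact.
\end{proof}

\section{Comparison and generalizations}
\label{sec:comparison}
\subsection{The original statements}
Theorem \ref{thm:main} contains theorems 4.4 and 4.5 of \cite{BGL}. (The
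condition imposed there on the characteristic functions of the partial sums of
$\gamma_0$ is equivalent to $\gamma_0<\infty$, by L\'evy's continuity theorem
and monotonicity.) Our wording differs at three points, each concerning case
(ii) only, where the printed statement needs a qualification.

\begin{remark}[The exponential moment]
  \label{rem:moment}
  Theorem 4.5 of \cite{BGL} does not list this condition, but its proof uses
  it, since the G\"artner-Ellis theorem requires $\Lambda$ to be finite near
  $0$. Without it $\Lambda^*$ is never good. Indeed, $\Lambda(\lambda)<\infty$
  then forces $\lambda\cdot\bfH\le0$ almost everywhere, so $\Lambda^*$ is
  non-increasing in the direction $\int_0^1\bfH\ne0$. It is finite at
  $z=\nabla\Lambda_M(0)$, because
  $\Lambda(\lambda)\ge\Lambda_M(\lambda)\ge\Lambda_M(0)+\lambda\cdot z$. Hence
  some sub-level set contains a ray.
\end{remark}

\begin{remark}[Smoothness]
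  In \cite{BGL} it is stated that $\Lambda\in C^\infty(\R^4)$. Part (a) gives
  this in case (i), and in case (ii) when $\Lambda_\beta$ is finite
  everywhere. Otherwise $\Lambda(\tau e_4)=\infty$ for large $\tau$, and
  smoothness can only refer to the interior of $\calD_\Lambda$.
\end{remark}

\begin{remark}[The domain of $g$]
  In \cite{BGL} the infimum in (c) runs over $\R^2\times(0,\infty)^2$ instead
  of $K$. As $\Lambda^*=\infty$ off $K$, only points of $K$ with $z_3=0$ can
  make a difference, and $g=0$ at these points. In case (i), and in case (ii)
  when $P[\beta_0=0]=0$, they have infinite rate, since
  $\Lambda(-\tau e_3)\to-\infty$ as $\tau\to\infty$. The two formulas then
  coincide. If $\beta_0$ has an atom at zero they coincide for $\ell\ne0$, and
  by uniqueness of rate functions the value at $\ell=0$ must be the one in
  (c).
\end{remark}

\subsection{Approximate solutions and non-steep media}
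The proofs of \eqref{eq:limit} and of (b) use only that $\bfH$ is bounded and
continuous off a finite set, and they work in any dimension. In \cite{BGL} the
solution is also approximated by $u_0+v_\eps$, which is a constant plus
$\int_0^1G(x,s)/A_\eps(s)\ds$ for a bounded, piecewise continuous scalar
function $G(x,\cdot)$. Replacing $\bfH$ by $G(x,\cdot)$ gives the LDP of
\cite[proposition 5.1]{BGL} for $u_0+v_\eps$, again without steepness.

Dropping steepness admits new media. Let $\beta_0$ have density proportional
to $e^{-v}(1+v)^{-3}$ on $(0,\infty)$. Then $\Lambda_\beta$ is finite exactly
on $(-\infty,1]$, and $\Lambda_\beta'$ is bounded on $(-\infty,1)$. So
$\nabla\Lambda$ stays bounded as $\lambda$ approaches the boundary of
$\calD_\Lambda$, and $\Lambda$ is not steep for any $f$ or $h$. Theorem
\ref{thm:main} applies nonetheless.

\begin{thebibliography}{9}
\bibitem{BGL} G.~Bal, R.~Ghanem and I.~Langmore.
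  Large deviation theory for a homogenized and ``corrected'' elliptic ODE.
  arXiv:1012.0763, 2010.
\bibitem{BD} R.~M. Burton and H.~Dehling.
  Large deviations for some weakly dependent random processes.
  \emph{Statist. Probab. Lett.}, 9:397--401, 1990.
\bibitem{DZ} A.~Dembo and O.~Zeitouni.
  \emph{Large Deviations Techniques and Applications}.
  Springer, second edition, 1998.
\bibitem{GS} S.~Ghosh and G.~Samorodnitsky.
  The effect of memory on functional large deviations of infinite moving
  average processes. arXiv:0708.0865, 2007.
\bibitem{JRW} T.~Jiang, M.~B. Rao and X.~Wang.
  Large deviations for moving average processes.
  \emph{Stochastic Process. Appl.}, 59:309--320, 1995.
\bibitem{Moreau} J.-J. Moreau.
  Proximit\'e et dualit\'e dans un espace hilbertien.
  \emph{Bull. Soc. Math. France}, 93:273--299, 1965.
\bibitem{Najim} J.~Najim.
  A Cram\'er type theorem for weighted random variables.
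  \emph{Electron. J. Probab.}, 7(4):1--32, 2002.
\bibitem{Vysotsky} V.~Vysotsky.
  Contraction principle for trajectories of random walks and Cram\'er's
  theorem for kernel-weighted sums. arXiv:1909.00374, 2019.
\end{thebibliography}

\end{document}
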